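\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\cd}{\cdot}
\newcommand{\va}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\as}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
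\newcommand{\sm}{\mathbin{\#}}
\newcommand{\tr}{\triangleright}
\newcommand{\ov}{\overline}
\newcommand{\und}{\underline{\Delta}}
\newcommand{\une}{\underline{\varepsilon}}
\newcommand{\rz}{_{\langle0\rangle}}
\newcommand{\ro}{_{\langle1\rangle}}

\begin{document}
\title[Short proofs for crossed products]
{Short proofs for crossed products over quasi-Hopf algebras.
Iteration, Hopf bimodules and Yetter-Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three theorems in the paper of Bulacu, Panaite
and Van Oystaeyen on crossed products over a quasi-Hopf algebra $H$. These
are the Hausser-Nill iteration theorem for an arbitrary bimodule algebra,
and the descriptions of $H^*$-Hopf bimodules and of generalized
Yetter-Drinfeld modules as modules over an algebra. The associativity of all
the products involved comes from that of the composition of operators, and
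both module theorems come from transposing a single map. The only results we
quote are the coherence theorem and the basic properties of Drinfeld's twist.
\end{abstract}
\maketitle

\section{Introduction}

A quasi-bialgebra, in the sense of Drinfeld \cite{dr}, is an algebra $H$
whose modules can be tensored, with an associativity constraint given by an
element $\Phi\in H^{\ot3}$. Hausser and Nill \cite{hn} defined coactions of
$H$ on associative algebras and used them to build diagonal and two-sided
crossed products with $H^*$. Their construction of quasi-Hopf spin chains
rests on the fact that two-sided crossed products can be iterated.

Bulacu, Panaite and Van Oystaeyen \cite{bpv} replaced $H^*$ by any
$H$-bimodule algebra and proved three theorems. The one announced in their
abstract is the iteration theorem in this generality
\cite[Theorem 8.3]{bpv}. The other two identify $H^*$-Hopf bimodules with
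modules over a two-sided smash product \cite[Theorem 9.9]{bpv}, and
generalized Yetter-Drinfeld modules with modules over a diagonal crossed
product \cite[Theorem 10.4]{bpv}. (Numbers refer to the arXiv version of
June 2005.) All three depend on long calculations with the components of the
reassociators. The same products were later realized as L-R-smash products
\cite{pv}, wreath products \cite{bc2} and abstract two-sided crossed products
\cite{pa}, and the Yetter-Drinfeld modules as Doi-Hopf modules \cite{bct}.
To our knowledge, these approaches also rely on such calculations.

We prove the three theorems, with the same hypotheses and the same formulae,
without those calculations. We also prove that the algebras occurring in them
are associative, and we assume no result of \cite{bpv} or \cite{hn}.

Section~\ref{s:prel} contains the definitions and a lemma on transposition.
In Section~\ref{s:smash} we view an element of $U\ot\fB$ as an operator
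$N\to U\ot N$ on $\fB$-modules. Composing three such operators gives the
associativity of the smash, quasi-smash and two-sided crossed products at
once. Section~\ref{s:diag} shows that the diagonal crossed product is a
special case. The applications follow. The iteration theorem is proved in
Section~\ref{s:iter}, which uses neither Section~\ref{s:diag} nor the
antipode. In Sections~\ref{s:hopf} and~\ref{s:yd} we treat Hopf bimodules and
Yetter-Drinfeld modules. In each case the structure maps on the two sides are
transposes of each other, and so are the axioms, one by one.

We end with some comments on the methods and their origin. Hausser and Nill
already interpreted coactions as actions of the category of $H$-modules
\cite[Section 9]{hn}. The principle that such an action produces smash
products, and determines their modules, is due to Schauenburg \cite{sch2}.
He also treated the quantum double categorically \cite{sch1}, after Majid
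\cite{ma}. Our Section~\ref{s:smash} is an elementary form of that principle,
and \cite{bpv} suggests that it should apply to diagonal crossed products.
From \cite{bpv} we keep two ideas: to write the diagonal crossed product as a
smash product, and to regroup the factors in the last step of
Theorem~\ref{t:hn}. Lemma~\ref{l:yd} is a quasi-bialgebra counterpart of the
description of Yetter-Drinfeld modules as a relative center by Aziz and
Vercruysse \cite{av}.

Our contribution is to obtain the three theorems from these ideas by two
short lemmas. Lemma~\ref{l:star}, together with coherence, replaces the
associativity calculations of \cite[Lemma 3.1, Propositions 3.2 and
5.1]{bpv}. Lemma~\ref{l:flat} replaces those of \cite[Propositions 9.4 and
9.8, Lemmas 10.2 and 10.3]{bpv}, as well as the six identities for the
elements $\tilde p_\rho$, $\tilde q_\rho$ that they take from \cite{hn}.

\section{Preliminaries}\label{s:prel}

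We work over a field $k$. Algebras are unital, modules are left modules
unless stated otherwise, and summation signs are omitted.

\subsection{Quasi-bialgebras and comodule algebras}
A \emph{quasi-bialgebra} is an associative algebra $H$ with algebra maps
$\Delta:H\to H\ot H$, $\va:H\to k$ and an invertible $\Phi\in H^{\ot3}$ such
that
\begin{gather}
\Phi\,(\Delta\ot\id)\Delta(h)=(\id\ot\Delta)\Delta(h)\,\Phi,\label{q1}\\
(1\ot\Phi)(\id\ot\Delta\ot\id)(\Phi)(\Phi\ot1)
=(\id\ot\id\ot\Delta)(\Phi)(\Delta\ot\id\ot\id)(\Phi).\label{q2}
\end{gather}
One also requires \emph{normalization}: applying $\va$ to any one factor $H$
of $\Delta(h)$ or of $\Phi$ gives $h$ or $1\ot1$, respectively.

An \emph{$H$-bicomodule algebra} is an associative algebra $\bA$ with algebra
maps $\la:\bA\to H\ot\bA$, $\rho:\bA\to\bA\ot H$ and invertible elements
\[
\Phi_\la\in H\ot H\ot\bA,\qquad \Phi_{\la,\rho}\in H\ot\bA\ot H,\qquad
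\Phi_\rho\in\bA\ot H\ot H.
\]
They must satisfy all versions of \eqref{q1}, \eqref{q2} and normalization in
which exactly one tensor factor is $\bA$. The position of $\bA$ dictates which
of $\Delta,\la,\rho$ stands for each $\Delta$, and which reassociator stands
for each $\Phi$. There are thus three relations of type \eqref{q1} and four of
type \eqref{q2}. A \emph{left comodule algebra} has only $\la$, $\Phi_\la$ and
the relations with $\bA$ in the last position. A \emph{right comodule algebra}
has only $\rho$, $\Phi_\rho$ and the relations with $\bA$ in the first
position. These are the definitions of \cite{hn,bpv}, where the redundant
normalizations are not listed. For example, $H$ is a bicomodule algebra. We
write
\begin{gather*}
\Delta(h)=h_1\ot h_2,\qquad \la(u)=u_{[-1]}\ot u_{[0]},\qquad
\rho(u)=u\rz\ot u\ro,\\
\Phi=X^1\ot X^2\ot X^3,\quad \Phi^{-1}=x^1\ot x^2\ot x^3,\quad
\Phi_{\la,\rho}^{-1}=\theta^1\ot\theta^2\ot\theta^3,
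\end{gather*}
and add a subscript $\la$ or $\rho$ to $X^i$, $x^i$ for the components of
$\Phi_\la^{\pm1}$, $\Phi_\rho^{\pm1}$.

\subsection{Rebracketing}
If $X$ is an $H$-module and $M$ an $\bA$-module, then $X\ot M$ and $M\ot X$
are $\bA$-modules through $\la$ and $\rho$. The relations \eqref{q1} say that
the natural maps
\[
\as_{P,Q,R}:(P\ot Q)\ot R\to P\ot(Q\ot R),
\]
given by the action of the appropriate reassociator, are module maps. The
relations \eqref{q2} are the pentagon identities for $\as$, and $\as$ is the
identity if one of $P,Q,R$ is the trivial module $k$. So the categories
${}_H\cM$ and ${}_\bA\cM$ of modules are hom-categories of a bicategory with
two objects. The coherence theorem (\cite[VII.2]{ml}, \cite{mp}) therefore
gives:

\smallskip
\emph{Take a word whose letters are $H$-modules, except possibly for one
$\bA$-module. All formal composites of maps $\as^{\pm1}$, tensored with
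identities, that lead from one bracketing of the word to another are equal.}
\smallskip

The same holds for one-sided comodule algebras, with the $\bA$-module at the
appropriate end. We call this unique module map the \emph{rebracketing}. In
composites of module maps we write $P$ for the identity of $P$ and suppress
rebracketings, so that we may calculate as if $\ot$ were strictly associative.
Nothing is suppressed in formulae written with elements or with $\id$.

\subsection{Module algebras}
An \emph{$H$-bimodule algebra} is an $H$-bimodule $\cA$ with a multiplication
$\mu:\cA\ot\cA\to\cA$ which is a bimodule map, and a unit with
$h\cd1=1\cd h=\va(h)1$, such that
\begin{equation}\label{bma}
\mu(\mu\ot\id)(T)=\mu(\id\ot\mu)(\Phi\cd T\cd\Phi^{-1}),\qquad
T\in\cA^{\ot3}.
\end{equation}
It is a \emph{left} (\emph{right}) \emph{module algebra} if the right (left)
action is given by $\va$. If both actions are given by $\va$, it is just an
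associative algebra. Bimodule algebras are the same as left module algebras
over $H\ot H^{op}$, where $H^{op}$ has reassociator $\Phi^{-1}$.

Let $A$ be a left module algebra and $\fB$ a left comodule algebra. A
\emph{left $A$-module in ${}_\fB\cM$} is a $\fB$-module $M$ with a
$\fB$-linear map $\nu:A\ot M\to M$ such that $\nu(1\ot m)=m$ and
$\nu(A\ot\nu)=\nu(\mu\ot M)$. Right $A$-modules in ${}_\fA\cM$, for a right
comodule algebra $\fA$, are defined likewise by maps $M\ot A\to M$.

Reversing all multiplications and the order of all tensor factors turns $H$
into $H^{op,cop}$, with reassociator $\Phi^{321}$. It exchanges left and right
for module algebras and for comodule algebras. We call this \emph{mirror
symmetry}.

\subsection{Quasi-Hopf algebras and transposition}
A \emph{gauge transformation} is an invertible $F\in H\ot H$ with
$(\va\ot\id)(F)=(\id\ot\va)(F)=1$. It defines a quasi-bialgebra $H_F$ with
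comultiplication $F\Delta(\cd)F^{-1}$ and reassociator
\[
(1\ot F)(\id\ot\Delta)(F)\,\Phi\,(\Delta\ot\id)(F^{-1})(F^{-1}\ot1).
\]
These formulae say that the action of $F$ is a monoidal structure on the
identity functor. Hence:
\begin{equation}\label{tw}
\text{$(A,\mu)$ is a left $H_F$-module algebra}\iff
\text{$(A,\mu F)$ is a left $H$-module algebra.}
\end{equation}

A \emph{quasi-Hopf algebra} is a quasi-bialgebra with an algebra
anti-automorphism $S$ and elements $\alpha,\beta$ such that
\begin{gather}
S(h_1)\alpha h_2=\va(h)\alpha,\qquad h_1\beta S(h_2)=\va(h)\beta,\label{q5}\\
X^1\beta S(X^2)\alpha X^3=1,\qquad S(x^1)\alpha x^2\beta S(x^3)=1.\label{q6}
\end{gather}
As usual we rescale so that $\va(\alpha)=\va(\beta)=1$. Put
\begin{gather*}
Z=(\Phi\ot1)(\Delta\ot\id\ot\id)(\Phi^{-1}),\qquad
\gamma=S(Z^2)\alpha Z^3\ot S(Z^1)\alpha Z^4,\\
f=f^1\ot f^2=(S\ot S)(\Delta^{cop}(x^1))\,\gamma\,\Delta(x^2\beta S(x^3)).
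\end{gather*}
Drinfeld \cite{dr} proved that $f$ is a gauge transformation, that
$f\Delta(\alpha)=\gamma$, and that
\begin{equation}\label{dri}
S:H^{op,cop}\to H_f\quad\text{is an isomorphism of quasi-bialgebras.}
\end{equation}
We write $f^{-1}=g^1\ot g^2$.

Let $V,W$ be finite dimensional $H$-modules. The dual $V^*$ is a module by
$(h\xi)(v)=\xi(S(h)v)$. With dual bases $v_i$, $v^i$, define
\begin{align*}
\ev_V&:V^*\ot V\to k,&\xi\ot v&\mapsto\xi(\alpha v),\\
\coev_V&:k\to V\ot V^*,&1&\mapsto\beta v_i\ot v^i,\\
J&:V^*\ot W^*\to(W\ot V)^*,&J(\xi\ot\eta)(w\ot v)&=\eta(f^1w)\,\xi(f^2v).
\end{align*}
By \eqref{q5} and \eqref{dri} these maps are $H$-linear, and $J$ is bijective.

\begin{lemma}\label{l:flat}
Let $H$ be a quasi-Hopf algebra, $\fA$ a right comodule algebra and $M,N,P$
three $\fA$-modules.
\begin{itemize}
\item[(i)] The \emph{transposition}
$\sigma\mapsto\sigma^\flat=(M\ot\ev_V)(\sigma\ot V)$ is a bijection
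\[
\Hom_\fA(N,M\ot V^*)\to\Hom_\fA(N\ot V,M),
\]
natural in $M$, $N$ and $V$. In particular
$((M\ot t^*)\sigma)^\flat=\sigma^\flat(N\ot t)$ for every $H$-linear
$t:W\to V$. For $V=k$ it is the identity.
\item[(ii)] For $\fA$-linear maps $\sigma:N\to M\ot V^*$ and
$\tau:P\to N\ot W^*$,
\[
\bigl((M\ot J)(\sigma\ot W^*)\tau\bigr)^\flat=\sigma^\flat(\tau^\flat\ot V).
\]
\item[(iii)] If $\fA$ is a bicomodule algebra and $X$ is an $H$-module, then
$(X\ot\sigma)^\flat=X\ot\sigma^\flat$.
\end{itemize}
\end{lemma}

\begin{proof}
The relations \eqref{q6} say that $(V\ot\ev_V)(\coev_V\ot V)$ and
$(\ev_V\ot V^*)(V^*\ot\coev_V)$ are identities. So
$\nu\mapsto(\nu\ot V^*)(N\ot\coev_V)$ is inverse to transposition. The rest of
(i), and (iii), are immediate from the definition.

The rebracketing
$(V^*\ot W^*)\ot(W\ot V)\to(V^*\ot(W^*\ot W))\ot V$ is the action of $Z$.
Hence $\ev_V(V^*\ot\ev_W\ot V)$ sends $\xi\ot\eta\ot w\ot v$ to
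$(\eta\ot\xi)(\gamma(w\ot v))$. Since $\gamma=f\Delta(\alpha)$, so does
$\ev_{W\ot V}(J\ot W\ot V)$. Both sides of (ii) are therefore equal to
\[
(M\ot\ev_V)(M\ot V^*\ot\ev_W\ot V)
\bigl(((\sigma\ot W^*)\tau)\ot W\ot V\bigr).\qedhere
\]
\end{proof}

\section{Smash products and two-sided crossed products}\label{s:smash}

Let $H$ be a quasi-bialgebra, $\cA$ a bimodule algebra, $\fA$ a right comodule
algebra and $\fB$ a left comodule algebra. Denote by $\cA\sm\fB$ and
$\fA\sm\cA$ the spaces $\cA\ot\fB$ and $\fA\ot\cA$ with the multiplications
\begin{align}
(\vp\sm b)(\vp'\sm b')&=(x^1_\la\cd\vp)(x^2_\la b_{[-1]}\cd\vp')
\sm x^3_\la b_{[0]}b',\label{lsm}\\
(a\sm\vp)(a'\sm\vp')&=aa'\rz x^1_\rho\sm
(\vp\cd a'\ro x^2_\rho)(\vp'\cd x^3_\rho).\label{rsm}
\end{align}
These are the quasi-smash products of \cite{bc1,bpv}. For one-sided module
algebras they are the generalized smash products. We use the one symbol $\#$
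for all of them.

For $H$-modules $U,V$, define
$*:(U\ot\fB)\ot(V\ot\fB)\to(U\ot V)\ot\fB$ by
\[
(y\ot b)*(z\ot b')=(x^1_\la y\ot x^2_\la b_{[-1]}z)\ot x^3_\la b_{[0]}b'.
\]
This operation is natural with respect to $H$-linear maps of $U$ and of $V$.

\begin{lemma}\label{l:star}
For $\xi\in U\ot\fB$, $\eta\in V\ot\fB$ and $\zeta\in W\ot\fB$,
\[
\xi*(\eta*\zeta)=(\Phi\ot1)\cd((\xi*\eta)*\zeta).
\]
\end{lemma}

\begin{proof}
An element $\xi=y\ot b$ defines, on every $\fB$-module $N$, the $k$-linear
operator
\[
L_\xi:N\to U\ot N,\qquad n\mapsto y\ot bn.
\]
It satisfies $L_\xi t=(\id\ot t)L_\xi$ for every $\fB$-linear map $t$, in
particular for $t=\as$. The definition of $*$ says that
$\as_{U,V,N}L_{\xi*\eta}=L_\xi L_\eta$. So the two ways of grouping
$L_\xi L_\eta L_\zeta$ give
\[
\as_{U,V,W\ot N}\,\as_{U\ot V,W,N}\,L_{(\xi*\eta)*\zeta}
=L_\xi L_\eta L_\zeta
=(\id\ot\as_{V,W,N})\,\as_{U,V\ot W,N}\,L_{\xi*(\eta*\zeta)}.
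\]
By the pentagon,
$L_{\xi*(\eta*\zeta)}=(\as_{U,V,W}\ot\id)L_{(\xi*\eta)*\zeta}$. Evaluate this
at $1\in N=\fB$.
\end{proof}

\begin{proposition}\label{p:ass}
With $H$ acting on the factor $\cA$, $\cA\sm\fB$ is a right module algebra and
$\fA\sm\cA$ is a left module algebra. In particular, $A\sm\fB$ and $\fA\sm B$
are associative algebras for every left module algebra $A$ and right module
algebra $B$.
\end{proposition}

\begin{proof}
By mirror symmetry it suffices to treat $\cA\sm\fB$. Its unit is $1\sm1$, by
normalization. Its product is $\xi\eta=\mu(\xi*\eta)$, where $\mu$ acts on the
factors $\cA$. Both $\mu$ and the right action of an element of $H$ are left
$H$-linear, so they commute with $*$. This gives
$(\xi\eta)\cd h=(\xi\cd h_1)(\eta\cd h_2)$. With \eqref{bma} and
Lemma~\ref{l:star} it also gives
\begin{align*}
(\xi\eta)\zeta&=\mu(\mu\ot\id)\bigl((\xi*\eta)*\zeta\bigr)
=\mu(\id\ot\mu)\bigl((\xi*(\eta*\zeta))\cd\Phi^{-1}\bigr)\\
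&=(\xi\cd x^1)\bigl((\eta\cd x^2)(\zeta\cd x^3)\bigr).\qedhere
\end{align*}
\end{proof}

The \emph{generalized two-sided crossed product} $\fA\sm\cA\sm\fB$ of
\cite{bpv} is $\fA\ot\cA\ot\fB$ with the multiplication
\[
(a\sm\vp\sm b)(a'\sm\vp'\sm b')=aa'\rz x^1_\rho\sm
(x^1_\la\cd\vp\cd a'\ro x^2_\rho)(x^2_\la b_{[-1]}\cd\vp'\cd x^3_\rho)
\sm x^3_\la b_{[0]}b'.
\]
This is \eqref{rsm} substituted into \eqref{lsm}, and also \eqref{lsm}
substituted into \eqref{rsm}. Hence:

\begin{corollary}\label{c:cross}
$\fA\sm\cA\sm\fB=(\fA\sm\cA)\sm\fB=\fA\sm(\cA\sm\fB)$ is an associative
algebra.
\end{corollary}

The modules over a smash product can be read off from its multiplication.

\begin{proposition}\label{p:mod}
Let $A$ be a left and $B$ a right module algebra.
\begin{itemize}
\item[(i)] $A\sm\fB$-modules are the same as left $A$-modules $(M,\nu)$ in
${}_\fB\cM$, through $(a\sm b)m=\nu(a\ot bm)$.
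\item[(ii)] $\fA\sm B$-modules are the same, through
$(a\sm b)m=a(b\star m)$, as $\fA$-modules $M$ with a bilinear map
$\star:B\times M\to M$ such that $1\star m=m$ and
\begin{align}
b\star(am)&=a\rz\bigl((b\cd a\ro)\star m\bigr),\label{r1}\\
b\star(b'\star m)&=x^1_\rho\bigl([(b\cd x^2_\rho)(b'\cd x^3_\rho)]\star m\bigr).
\label{r2}
\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
(i) The algebra $A\sm\fB$ contains $\fB=1\sm\fB$ as a subalgebra, and
$a\sm b=(a\sm1)(1\sm b)$. On a module put
$\nu(a\ot m)=a\diamond m=(a\sm1)m$. The products $(1\sm b)(a\sm1)$ and
$(a\sm1)(a'\sm1)$ give
\[
b(a\diamond m)=(b_{[-1]}\cd a)\diamond(b_{[0]}m),\qquad
a\diamond(a'\diamond m)=[(x^1_\la\cd a)(x^2_\la\cd a')]\diamond(x^3_\la m).
\]
These relations say that $\nu$ is $\fB$-linear and associative. Conversely,
applying them one after the other to $a\diamond(b(a'\diamond(b'm)))$ gives the
action of the product \eqref{lsm}.

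(ii) In the same way, \eqref{r1} and \eqref{r2} come from $(1\sm b)(a\sm1)$
and $(1\sm b)(1\sm b')$. Applying them to $a(b\star(a'(b'\star m)))$ gives the
action of the product \eqref{rsm}.
\end{proof}

\section{Generalized diagonal crossed products}\label{s:diag}

Let $H$ be a quasi-Hopf algebra, $\cA$ a bimodule algebra and $\bA$ a
bicomodule algebra. Write
$(\la\ot\id)\rho(u)=u_{\{-1\}}\ot u_{\{0\}}\ot u_{\{1\}}$. The rebracketing
\begin{equation}\label{psi}
((X\ot Y)\ot M)\ot(Y'\ot X')\to(X\ot((Y\ot M)\ot Y'))\ot X'
\end{equation}
can be carried out in three steps, by $\Phi_\la$, $\Phi_\rho^{-1}$ and
$\Phi_{\la,\rho}$. So it is the action of the element
\[
\Psi=(\id\ot\la\ot\id\ot\id)
\bigl((\Phi_{\la,\rho}\ot1)(\la\ot\id\ot\id)(\Phi_\rho^{-1})\bigr)\,
(\Phi_\la\ot1\ot1).
\]
Let $\Psi^i$ and $\ov\Psi^i$ be the components of $\Psi$ and $\Psi^{-1}$. The
\emph{generalized diagonal crossed product} $\cA\bowtie\bA$ of \cite{bpv} is
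$\cA\ot\bA$ with the multiplication
\begin{multline}\label{gdp}
(\vp\bowtie u)(\psi\bowtie u')
=\bigl(\ov\Psi^1\cd\vp\cd S^{-1}(f^2\ov\Psi^5)\bigr)\\
\bigl(\ov\Psi^2u_{\{-1\}}\cd\psi\cd S^{-1}(f^1\ov\Psi^4u_{\{1\}})\bigr)
\bowtie\ov\Psi^3u_{\{0\}}u'.
\end{multline}
For $h\in H$ and $\vp,\psi\in\cA$ put
\[
h\tr\vp=\vp\cd S^{-1}(h),\qquad \vp\odot\psi=(f^2\tr\vp)(f^1\tr\psi).
\]
Let $K=H\ot H^{cop}$, where $H^{cop}$ has reassociator $(\Phi^{-1})^{321}$.

\begin{proposition}\label{p:diag}
The algebra $\bA$ is a left $K$-comodule algebra, with coaction
$u\mapsto(u_{\{-1\}}\ot u_{\{1\}})\ot u_{\{0\}}$ and reassociator
$(\Psi^1\ot\Psi^5)\ot(\Psi^2\ot\Psi^4)\ot\Psi^3$. With the action
$(h\ot h')\vp=h\cd(h'\tr\vp)$, $(\cA,\odot)$ is a left $K$-module algebra.
Moreover $\cA\bowtie\bA=(\cA,\odot)\sm\bA$, so $\cA\bowtie\bA$ is associative.
\end{proposition}

\begin{proof}
The coaction makes the $K$-module $X\ot X'$ act on ${}_\bA\cM$ by
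$M\mapsto(X\ot M)\ot X'$. The tensor product of the $K$-modules $X\ot X'$ and
$Y\ot Y'$ is $(X\ot Y)\ot(Y'\ot X')$, and the associativity constraint of $K$
rebrackets both halves. Take all modules regular. Then axiom \eqref{q1} says
that \eqref{psi} is $\bA$-linear, and axiom \eqref{q2} equates two
rebracketings of a word with seven letters. Both hold. Normalization is
inherited from the three factors of $\Psi$.

By \eqref{dri}, $S$ is an isomorphism from $H^{op}$ to
$(H_f)^{cop}=(H^{cop})_{f^2\ot f^1}$. So the stated action turns the
$H\ot H^{op}$-module algebra $\cA$ into a $K_F$-module algebra, where
$F=(1\ot f^2)\ot(1\ot f^1)$. By \eqref{tw}, $(\cA,\odot)$ is a $K$-module
algebra. With these data, \eqref{lsm} is \eqref{gdp}.
\end{proof}

By Proposition~\ref{p:mod}(i), an $\cA\bowtie\bA$-module is an $\bA$-module
$M$ with a bilinear map $\vp\diamond m=(\vp\bowtie1)m$ such that
$1\diamond m=m$ and
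\begin{align}
u(\vp\diamond m)&=\bigl(u_{\{-1\}}\cd(u_{\{1\}}\tr\vp)\bigr)\diamond(u_{\{0\}}m),
\label{d1}\\
(\vp\odot\psi)\diamond m&=\bigl(\Psi^1\cd(\Psi^5\tr\vp)\bigr)\diamond
\bigl[\bigl(\Psi^2\cd(\Psi^4\tr\psi)\bigr)\diamond(\Psi^3m)\bigr].\label{d2}
\end{align}

\begin{remark}
A two-sided coaction in the sense of \cite{hn} is precisely a left
$K$-comodule algebra structure, with the tensor factors reordered as above.
The second paragraph of the proof therefore shows that \eqref{gdp} is
associative for every two-sided coaction.
\end{remark}

\section{Iterated products}\label{s:iter}

In this section $H$ is any quasi-bialgebra. Let $A$ be a left module algebra,
$B$ a right module algebra and $\bB$ a bicomodule algebra. The following
coactions are those of \cite{bpv}; for $\bB=H$ the first goes back to
\cite{bpv0}.

\begin{proposition}\label{p:coact}
$A\sm\bB$ is a right comodule algebra and $\bB\sm B$ is a left comodule
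algebra, with the reassociators $\Phi_\rho$ and $\Phi_\la$ of the subalgebra
$\bB$ and the coactions
\begin{align*}
\rho(a\sm u)&=(\theta^1\cd a\sm\theta^2u\rz)\ot\theta^3u\ro,\\
\la(u\sm b)&=u_{[-1]}\theta^1\ot(u_{[0]}\theta^2\sm b\cd\theta^3).
\end{align*}
\end{proposition}

\begin{proof}
By mirror symmetry it suffices to treat $R=A\sm\bB$. An $R$-module is a left
$A$-module $(M,\nu)$ in ${}_\bB\cM$, by Proposition~\ref{p:mod}(i). Tensoring
its axioms with an $H$-module $X$ shows that $(M\ot X,\nu\ot X)$ is another
one. The rebracketing suppressed in $\nu\ot X$ is $\Phi_{\la,\rho}^{-1}$, so
$r\in R$ acts on $M\ot X$ as $\rho(r)$. Taking $M=R$ and $X=H$, we see that
$\rho$ is an algebra map.

On both $(M\ot X)\ot Y$ and $M\ot(X\ot Y)$ the action of $A$ is
$\nu\ot X\ot Y$. So the rebracketing between them, given by $\Phi_\rho$, is
$R$-linear. For $M=R$ and $X=Y=H$ this is \eqref{q1}. Normalization gives
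$(\id\ot\va)\rho=\id$ and shows that $\rho$ extends the coaction of $\bB$. The
remaining axioms involve only $\Phi_\rho$, so they are inherited from $\bB$.
\end{proof}

The \emph{two-sided generalized smash product} $A\sm\bB\sm B$ of \cite{bpv} is
$A\ot\bB\ot B$ with the multiplication
\begin{multline*}
(a\sm u\sm b)(a'\sm u'\sm b')
=(x^1_\la\cd a)(x^2_\la u_{[-1]}\theta^1\cd a')\\
\sm x^3_\la u_{[0]}\theta^2u'\rz x^1_\rho
\sm(b\cd\theta^3u'\ro x^2_\rho)(b'\cd x^3_\rho).
\end{multline*}
This is the result of substituting the coaction $\rho$ above into \eqref{rsm},
and also of substituting $\la$ into \eqref{lsm}. Hence:

\begin{corollary}\label{c:smash}
$A\sm\bB\sm B=(A\sm\bB)\sm B=A\sm(\bB\sm B)$ is an associative algebra.
\end{corollary}

\begin{theorem}[{\cite{hn}, \cite[Theorem 8.3]{bpv}}]\label{t:hn}
Let $H$ be a quasi-bialgebra and $\cA$ an $H$-bimodule algebra. Let $\fA$ be a
right comodule algebra, $\bB$ a bicomodule algebra and $\fC$ a left comodule
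algebra. Then:
\begin{itemize}
\item[(i)] $\fA\sm\cA\sm\bB$ is a right $H$-comodule algebra;
\item[(ii)] $\bB\sm\cA\sm\fC$ is a left $H$-comodule algebra;
\item[(iii)] the identity of $\fA\ot\cA\ot\bB\ot\cA\ot\fC$ is an algebra
isomorphism
\[
(\fA\sm\cA\sm\bB)\sm\cA\sm\fC\cong\fA\sm\cA\sm(\bB\sm\cA\sm\fC).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:ass}, $A=\fA\sm\cA$ is a left and $B=\cA\sm\fC$ a right
module algebra. By Corollary~\ref{c:cross}, the algebras in (i) and (ii) are
$A\sm\bB$ and $\bB\sm B$, so Proposition~\ref{p:coact} applies. By the same
corollary the two sides of (iii) are $(A\sm\bB)\sm B$ and $A\sm(\bB\sm B)$.
These coincide by Corollary~\ref{c:smash}.
\end{proof}

\section{$H^*$-Hopf bimodules}\label{s:hopf}

Let $H$ be a finite dimensional quasi-Hopf algebra and $D$ a left module
algebra, of any dimension. Let $\ov D$ be the space $D$ with the right action
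and multiplication
\[
d\cd h=S(h)\cd d,\qquad d\bullet d'=(g^1\cd d')(g^2\cd d).
\]
By \eqref{tw} and \eqref{dri}, $(D,\mu f^{-1})$ is a left $H^{op,cop}$-module
algebra through $S$. Its mirror image is $\ov D$, which is therefore a right
$H$-module algebra.

\begin{proposition}\label{p:right}
For every right comodule algebra $\fA$, the category of $\fA\sm\ov D$-modules
is isomorphic to the category of right $D$-modules in ${}_\fA\cM$.
\end{proposition}

\begin{proof}
Fix an $\fA$-module $M$. We transpose the conditions of
Proposition~\ref{p:mod}(ii). As $H$ is finite dimensional, $D$ is the directed
union of its finite dimensional submodules $V$. A bilinear map
$\star:D\times M\to M$ amounts to a family of linear maps
\[
\sigma_V:M\to\Hom_k(V,M)=M\ot V^*,\qquad\sigma_V(m)(v)=v\star m,
\]
compatible with restriction. Condition \eqref{r1} says that each $\sigma_V$ is
$\fA$-linear. By Lemma~\ref{l:flat}(i), such families correspond bijectively
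to $\fA$-linear maps $\nu:M\ot D\to M$, the restriction of $\nu$ to $M\ot V$
being $\nu_V=\sigma_V^\flat$. Taking $V=k1$, we see that $1\star m=m$ means
$\nu(m\ot1)=m$.

Now let $V,W,U$ be finite dimensional submodules with $WV\subset U$, and let
$\mu:W\ot V\to U$ be the multiplication. As a function of $(v,w)$, the element
$(\sigma_V\ot W^*)\sigma_W(m)$ is $v\star(w\star m)$. The element
$(M\ot J^{-1}\mu^*)\sigma_U(m)$ is $(v\bullet w)\star m$, and rebracketing it
by $\Phi_\rho^{-1}$ gives
$x^1_\rho([(v\cd x^2_\rho)\bullet(w\cd x^3_\rho)]\star m)$. So \eqref{r2} says
that
\[
(M\ot J)(\sigma_V\ot W^*)\sigma_W=(M\ot\mu^*)\sigma_U
\]
for all such $V,W,U$. By Lemma~\ref{l:flat}(i) and (ii), the transpose of this
equation is $\nu_V(\nu_W\ot V)=\nu_U(M\ot\mu)$, which is the associativity of
$\nu$. Morphisms correspond because transposition is natural.
\end{proof}

For bimodule algebras $\cA$ and $\cD$, let
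${}^{H^*}_{\cA}\cM^{H^*}_{\cD}$ be the category of $\cA$-$\cD$-bimodules in
the monoidal category of $H$-bimodules. For $\cA=\cD=H^*$ its objects are the
\emph{$H^*$-Hopf bimodules}. Below, $\ov\cD$ is formed over the quasi-Hopf
algebra $H\ot H^{op}$, whose antipode is $S\ot S^{-1}$.

\begin{theorem}[{\cite[Theorem 9.9]{bpv}}]\label{t:hopf}
Let $H$ be a finite dimensional quasi-Hopf algebra and $\cA,\cD$ two
$H$-bimodule algebras. Then ${}^{H^*}_{\cA}\cM^{H^*}_{\cD}$ is isomorphic to
the category of left modules over $\cA\sm(H\ot H^{op})\sm\ov\cD$. In
particular, $H^*$-Hopf bimodules are the left modules over
$H^*\sm(H\ot H^{op})\sm\ov{H^*}$.
\end{theorem}

\begin{proof}
Put $Q=H\ot H^{op}$ and $\fA=\cA\sm Q$. The monoidal category of $H$-bimodules
is ${}_Q\cM$. By Corollary~\ref{c:smash} the algebra in the statement is
$\fA\sm\ov\cD$. By Proposition~\ref{p:right}, its modules are the right
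$\cD$-modules in ${}_\fA\cM$.

An $\fA$-module is a left $\cA$-module $(M,\nu)$ in ${}_Q\cM$. By the proof of
Proposition~\ref{p:coact}, $\cA$ acts on $M\ot\cD$ by $\nu\ot\cD$, and the
rebracketings are those of ${}_Q\cM$. So a right $\cD$-module in ${}_\fA\cM$
is a left $\cA$-module in ${}_Q\cM$ together with an $\cA$-linear right
$\cD$-action in ${}_Q\cM$. This is the definition of an $\cA$-$\cD$-bimodule
in ${}_Q\cM$.
\end{proof}

\section{Yetter-Drinfeld modules as modules over a diagonal crossed product}
\label{s:yd}

Let $H$ be a quasi-Hopf algebra of any dimension and $\bA$ a bicomodule
algebra. Let $(C,\und,\une)$ be a finite dimensional \emph{$H$-bimodule
coalgebra}, that is, a coalgebra in the monoidal category of $H$-bimodules. We
write $\und(c)=c_{\underline1}\ot c_{\underline2}$. The dual $C^*$ is a
bimodule algebra under convolution, with unit $\une$ and actions
$(h\cd\vp\cd h')(c)=\vp(h'\cd c\cd h)$.

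\begin{definition}[\cite{bpv}]
The category ${}_\bA\mathcal{YD}(H)^C$ consists of the $\bA$-modules $M$ with
a linear map $M\to M\ot C$, $m\mapsto m_{(0)}\ot m_{(1)}$, such that
$\une(m_{(1)})m_{(0)}=m$ and
\begin{equation}\label{yd2}
u\rz m_{(0)}\ot u\ro\cd m_{(1)}
=(u_{[0]}m)_{(0)}\ot(u_{[0]}m)_{(1)}\cd u_{[-1]},
\end{equation}
\begin{multline}\label{yd1}
(\theta^2m_{(0)})_{(0)}\ot(\theta^2m_{(0)})_{(1)}\cd\theta^1
\ot\theta^3\cd m_{(1)}\\
=x^1_\rho(x^3_\la m)_{(0)}
\ot x^2_\rho\cd(x^3_\la m)_{(1)\underline1}\cd x^1_\la
\ot x^3_\rho\cd(x^3_\la m)_{(1)\underline2}\cd x^2_\la.
\end{multline}
Morphisms are the $\bA$-linear maps commuting with the coactions.
\end{definition}

Fix an $\bA$-module $M$. Regard $H$ and $C$ as left $H$-modules. Then
$\Delta,\va,\und,\une$ are $H$-linear, and so is the right action $r_h$ of
$h\in H$ on $H$ or on $C$.

\begin{lemma}\label{l:yd}
The formula $\sigma(h\ot m)=m_{(0)}\ot m_{(1)}\cd h$ identifies the
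Yetter-Drinfeld structures on $M$ with the $\bA$-linear maps
$\sigma:H\ot M\to M\ot C$ such that
\begin{itemize}
\item[(a)] $\sigma(r_h\ot M)=(M\ot r_h)\sigma$ for all $h\in H$;
\item[(b)] $(M\ot\une)\sigma=\va\ot M$;
\item[(c)] $(\sigma\ot C)(H\ot\sigma)(\Delta\ot M)=(M\ot\und)\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (a) says that $\sigma$ has the stated form. Then $\bA$-linearity is
\eqref{yd2}, and (b) is the counit condition. Define maps
$G,E:H\ot H\ot M\to M\ot C\ot C$ by
\[
G=(\sigma\ot\id)\,\Phi_{\la,\rho}^{-1}\,(\id\ot\sigma),\qquad
E(h\ot h'\ot m)=m_{(0)}\ot\und(m_{(1)})\cd(h\ot h'),
\]
where reassociators act from the left. Relation \eqref{yd1} says that $G$ and
$\Phi_\rho^{-1}E\,\Phi_\la^{-1}$ agree on $1\ot1\ot M$. Condition (c) says
that $\Phi_\rho\,G\,\Phi_\la$ and $E$ agree on $\Delta(H)\ot M$. All these
maps are right $H\ot H$-linear, hence determined by their values on
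$1\ot1\ot M$. So both conditions mean $\Phi_\rho\,G\,\Phi_\la=E$.
\end{proof}

Let $V$ be $C^*$ with the left action $\tr$ of Section~\ref{s:diag}. By
Proposition~\ref{p:diag} the following maps are $H$-linear:
\begin{align*}
l_h&:V\to V,&\vp&\mapsto h\cd\vp,\\
\eta&:k\to V,&1&\mapsto\une,\\
\mu&:V\ot V\to V,&\psi\ot\vp&\mapsto\vp\odot\psi.
\end{align*}

\begin{lemma}\label{l:dm}
The formula $\nu(h\ot m\ot\vp)=(h\cd\vp)\diamond m$ identifies the
$C^*\bowtie\bA$-module structures extending the $\bA$-module $M$ with the
$\bA$-linear maps $\nu:(H\ot M)\ot V\to M$ such that
\begin{itemize}
\item[(a$'$)] $\nu(r_h\ot M\ot V)=\nu(H\ot M\ot l_h)$ for all $h\in H$;
\item[(b$'$)] $\nu(H\ot M\ot\eta)=\va\ot M$;
\item[(c$'$)]
$\nu(H\ot\nu\ot V)(\Delta\ot M\ot V\ot V)=\nu(H\ot M\ot\mu)$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (a$'$) says that $\nu$ has the stated form. Then $\bA$-linearity is
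\eqref{d1}, and (b$'$) is $\une\diamond m=m$. The rebracketing suppressed in
(c$'$) is \eqref{psi}. So (c$'$), evaluated at $h\ot m\ot\psi\ot\vp$, is
\eqref{d2} with $h_1\cd\vp\ot h_2\cd\psi$ in place of $\vp\ot\psi$. For $h=1$
it is \eqref{d2} itself.
\end{proof}

\begin{theorem}[{\cite[Theorem 10.4]{bpv}}]\label{t:yd}
Let $H$ be a quasi-Hopf algebra, $\bA$ an $H$-bicomodule algebra and $C$ a
finite dimensional $H$-bimodule coalgebra. Then ${}_\bA\mathcal{YD}(H)^C$ is
isomorphic to the category of left $C^*\bowtie\bA$-modules. The action on a
Yetter-Drinfeld module is
\[
(\vp\bowtie u)m=\vp\bigl(S^{-1}(\alpha X^3_\rho)X^2_\rho\cd(um)_{(1)}\bigr)\,
X^1_\rho(um)_{(0)}.
\]
\end{theorem}

\begin{proof}
Since $(S(h)\tr\vp)(c)=\vp(h\cd c)$, the canonical bijection $C\to V^*$ is
$H$-linear. Under it $l_h^*=r_h$ and $\eta^*=\une$. Also $\mu^*=J\und$,
because both send $c$ to the functional
\[
\psi\ot\vp\mapsto(f^2\tr\vp)(c_{\underline1})\,(f^1\tr\psi)(c_{\underline2}).
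\]

By Lemma~\ref{l:flat}(i), $\sigma\mapsto\nu=\sigma^\flat$ is a bijection from
the $\bA$-linear maps $H\ot M\to M\ot C$ to the $\bA$-linear maps
$(H\ot M)\ot V\to M$. By naturality, (a) and (b) transpose to (a$'$) and
(b$'$).

Compose (c) with the isomorphism $M\ot J$. Its right side becomes
$(M\ot\mu^*)\sigma$, whose transpose is the right side of (c$'$). Its left
side becomes $(M\ot J)(\sigma\ot C)\tau$, where
$\tau=(H\ot\sigma)(\Delta\ot M)$. By Lemma~\ref{l:flat}(i) and (iii),
$\tau^\flat=(H\ot\nu)(\Delta\ot M\ot V)$. By Lemma~\ref{l:flat}(ii) the
transpose of the left side is then $\nu(\tau^\flat\ot V)$, which is the left
side of (c$'$).

Lemmas~\ref{l:yd} and~\ref{l:dm} now give the bijection on objects. Morphisms
correspond because transposition is natural. The displayed action is
$\sigma^\flat(1\ot um\ot\vp)$ written out.
\end{proof}

\end{document}
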